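\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sm}{\setminus}
\let\eps=\varepsilon

\title{Hadwiger's conjecture in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture, that $h(G)\ge\chi(G)$ for every graph $G$, was recently disproved, and the best constant in its linear relaxation is conjectured to be $3/2$. We prove that adding $C(\eps)n$ random edges to an arbitrary $n$-vertex graph asymptotically almost surely yields a graph $H$ with $\chi(H)\le(3/2+\eps)h(H)$. The constant $3/2$ is optimal.

We also show how far a perturbation by $\Gr(n,p)$ restores the original conjecture. For $p\ge C/n$ it holds up to a factor of $1-\eps$ whenever $\chi(H)\le cn\log(np)/\log n$, and this range is optimal up to the constant $c$. For $p\ge(1+\eps)\log n/n$ it holds exactly whenever $\chi(H)\le n/\log^4n$. For $p=\omega(n^{-3/4}\log n)$ it holds asymptotically for every graph. These results address a question of Aigner-Horev, Hefetz, and Krivelevich.
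\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]$ and let $R\sim\Gr(n,p)$. Throughout the paper, $H:=G\cup R$ denotes the \emph{random perturbation} of $G$, a model going back to Bohman, Frieze, and Martin~\cite{BFM}. A statement holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. All our probability estimates are uniform in $G$.

The \emph{Hadwiger number} $h(G)$ is the order of a largest complete minor of $G$. Hadwiger~\cite{Had} conjectured in 1943 that $h(G)\ge\chi(G)$. The classical general bounds in this direction lose a factor of two: Duchet and Meyniel~\cite{DM} proved that $n/\alpha(G)\le2h(G)$, and Reed and Seymour~\cite{RS} extended this to the fractional chromatic number. In 2026, building on~\cite{NPS,DP}, Norin and Steiner~\cite{NS} proved that
\begin{equation}\label{eq:linear}
\chi(G)\le C_0\,h(G)
\end{equation}
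for an absolute constant $C_0$. Explicit values (200, later 30) are due to Postle and Wood~\cite{PW}. The conjecture itself was disproved by OpenAI~\cite{OAI}, and Ryan modified the counterexample to obtain $\chi(G)\ge(3/2-\eps)h(G)$ for every $\eps>0$. Steiner has conjectured that $\chi(G)\le\lceil\frac32h(G)\rceil$ always holds. See~\cite[Section~1.1]{PW} for the last two items.

Complete minors in randomly perturbed graphs were studied by Kang, Kang, Kim, and Oum~\cite{KKKO} and by Aigner-Horev, Hefetz, and Krivelevich~\cite{AHK}. The latter authors asked whether $h(H)\ge\chi(H)$ holds a.a.s.\ for every $G$ and some non-trivial $p$. They proved this, already for subcritical $p$, when $G$ is vertex-transitive and its independence number lies in a suitable range. We consider arbitrary graphs $G$. Our first result shows that linearly many random edges suffice for the asymptotic form of Steiner's conjecture.

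\begin{theorem}\label{thm:32}
For every $\eps>0$ there is a constant $C$ such that a.a.s.
$$\chi(H)\le(3/2+\eps)\,h(H),$$
whenever $G$ is an $n$-vertex graph and $p\ge C/n$.
\end{theorem}

Our second result replaces $3/2$ by $1$ unless the chromatic number is very large.

\begin{theorem}\label{thm:range}
For every $\eps>0$ there are constants $c,C>0$ such that a.a.s.
$$h(H)\ge(1-\eps)\min\left\{\chi(H),\ \frac{cn\log(np)}{\log n}\right\},$$
whenever $G$ is an $n$-vertex graph and $p\ge C/n$.
\end{theorem}

Both theorems are tight.

\begin{proposition}\label{prop:tight}
\begin{itemize}
\item[$(a)$] Let $C,\eps>0$ and $p=C/n$. For infinitely many $n$ there is an $n$-vertex graph $G$ for which a.a.s.\ $\chi(H)\ge(3/2-\eps)h(H)$.
\item[$(b)$] There are constants $c',C'>0$ such that, for infinitely many $n$ and all $2/n\le p\le n^{-1+c'}$, there is an $n$-vertex graph $G$ with $\chi(G)\le C'n\log(np)/\log n$ for which a.a.s.\ $h(H)\le0.8\,\chi(H)$.
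\end{itemize}
\end{proposition}

Just above the connectivity threshold we obtain Hadwiger's inequality with no error term, in a range that is smaller by a polylogarithmic factor.

\begin{theorem}\label{thm:exact}
Let $\eps>0$ be fixed. Then a.a.s.\ $h(H)\ge\min\{\chi(H),\,n/\log^4n\}$, whenever $G$ is an $n$-vertex graph and $p\ge(1+\eps)\log n/n$.
\end{theorem}

In particular (see Lemma~\ref{lem:chi}), if $\chi(G)\le n/(2\log^4n)$ and $p=(1+\eps)\log n/n$, then $H$ a.a.s.\ satisfies Hadwiger's conjecture. Some restriction on $G$ is necessary. Indeed, let $G$ be the join of a fixed counterexample and a complete graph. Then $G$ is a counterexample with a bounded number of non-edges, so a.a.s.\ $H=G$ whenever $p=o(1)$. The question from~\cite{AHK} thus has a negative answer if it is read literally. Our last result shows that its asymptotic form has a positive answer for all graphs.

\begin{theorem}\label{thm:all}
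A.a.s.\ $h(H)\ge(1-o(1))\chi(H)$, whenever $G$ is an $n$-vertex graph and $p=\omega(n^{-3/4}\log n)$.
\end{theorem}

By Proposition~\ref{prop:tight}$(b)$, the exponent $-3/4$ cannot be lowered to $-1+c'$. We do not know the correct exponent. Nor do we know whether, for such $p$, the exact inequality holds in the whole range $\chi(H)\le(1-\eps)n$.

The idea behind Theorems~\ref{thm:32}, \ref{thm:range}, and~\ref{thm:all} is that contracting a random edge between two non-adjacent vertices of $G$ identifies them, which cannot lower the chromatic number. We contract such edges until the graph is almost complete. In an almost complete graph a colour class can be made connected with very few additional vertices.

Section~\ref{sec:random} collects the properties of random graphs that we need. Theorems~\ref{thm:32} and~\ref{thm:range} are proved in Section~\ref{sec:linear}, Theorem~\ref{thm:exact} in Section~\ref{sec:exact}, Theorem~\ref{thm:all} in Section~\ref{sec:all}, and Proposition~\ref{prop:tight} in Section~\ref{sec:tight}. Logarithms are natural, $n$ is large, and inessential roundings are ignored.

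\section{Properties of random graphs}\label{sec:random}

Two disjoint vertex sets \emph{touch} if an edge joins them. A \emph{$K_t$-model} consists of $t$ disjoint connected sets, its \emph{branch sets}, that pairwise touch. The classes of an optimal colouring pairwise touch, and any $j$ of them induce a graph of chromatic number $j$.

\begin{lemma}\label{lem:chi}
If $p\ge1/n$, then a.a.s.\ $\chi(H)\le\chi(G)+2n\sqrt p$.
\end{lemma}

\begin{proof}
Refine an optimal colouring of $G$ so that all classes have size at most $\lceil p^{-1/2}\rceil$. This requires at most $n\sqrt p$ new colours. At most $n/(2\sqrt p)$ pairs are monochromatic, so a.a.s.\ at most $n\sqrt p$ edges of $R$ are. Give one end of each such edge a colour of its own.
\end{proof}

We reveal random edges in rounds whose densities may depend on the past. Formally, each pair of vertices carries an independent Poisson clock of rate one, and a \emph{round of length $\tau$} reveals the pairs whose clocks ring during the next $\tau$ units of time. Given the past, the pairs are revealed independently, and $x$ given pairs are all missed with probability $e^{-\tau x}$. If the total length of the rounds is at most $p$, then the revealed graph may be regarded as a subgraph of $\Gr(n,p)$.

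We next recall the extendability method, which originates in~\cite{FP} and was developed by Haxell and by Glebov, Johannsen, and Krivelevich. A graph $\Gamma$ is \emph{$m$-joined} if any two disjoint sets of size $m$ touch. A subgraph $S\subseteq\Gamma$ is \emph{$(D,m)$-extendable} if $\Delta(S)\le D$ and every $U\subseteq V(\Gamma)$ with $1\le|U|\le2m$ satisfies
$$\Big|\bigcup_{u\in U}N_\Gamma(u)\sm V(S)\Big|\ge(D-1)|U|-\sum_{u\in U\cap V(S)}(\deg_S(u)-1).$$

\begin{lemma}[{\cite[Lemma~3.5 and Corollary~3.12]{Mon}}]\label{lem:ext}
Let $D\ge3$, let $\Gamma$ be $m$-joined, and let $S\subseteq\Gamma$ be $(D,m)$-extendable with $v(S)\le v(\Gamma)-10Dm$. Let $a,b\in V(S)$ be distinct and have degree at most $D/2$ in $S$. Then, keeping $S$ $(D,m)$-extendable, one can add to it a new leaf at $a$. Likewise, one can add an $ab$-path of length $2\lceil\log(2m)/\log(D-1)\rceil+1$ whose internal vertices are new.
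\end{lemma}

\begin{lemma}\label{lem:net}
For every $\eta>0$ there is a $d_0$ such that the following holds for $d_0\le d\le n^{1/4}$ and $m=\lceil n/\sqrt d\rceil$. The graph revealed in a round of length $d/n$ is a.a.s.\ $m$-joined. Moreover, given disjoint sets $A_0,P_0\subseteq[n]$ with $|A_0|\ge\eta n$, a.a.s.\ there is a set $P\subseteq P_0$ with $|P|\ge|P_0|-m$ and the following property. Start with the edgeless graph $S$ on $P$. Using revealed edges and new vertices from $A_0$, one can perform any sequence of the following operations, chosen one at a time, provided that at most $\eta n/2$ vertices are added in total.
\begin{itemize}
\item[\emph{(N.1)}] Add a leaf at a prescribed vertex of degree at most $2$ in $S$.
\item[\emph{(N.2)}] Join two prescribed vertices of degree at most $2$ in $S$ by a new path of length at most $11\log n/\log d$.
\end{itemize}
The second assertion depends only on the pairs inside $A_0\cup P_0$.
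\end{lemma}

\begin{proof}
The revealed graph fails to be $m$-joined with probability at most
$$\binom nm^2e^{-dm^2/n}\le\exp\big(2m\log(e\sqrt d)-m\sqrt d\big)=o(1).$$
Suppose that its restriction to $A_0\cup P_0$ is $m$-joined, and put $D=\lfloor d^{1/4}\rfloor$. Write $N(\cdot)$ for the external neighbourhood. Let $B\subseteq A_0\cup P_0$ be inclusion maximal subject to $|B|\le3m$ and $|N(B)\cap A_0|\le D|B|$. If $|B|\ge m$, then $|N(B)\cap A_0|\ge\eta n-4m>3Dm$, a contradiction. Hence $|B|<m$.

Let $\Gamma$ be the revealed graph on $(A_0\cup P_0)\sm B$ and let $P=P_0\sm B$. By the maximality of $B$, every $U\subseteq V(\Gamma)$ with $1\le|U|\le2m$ has more than $D|U|$ neighbours in $A_0\sm B$. The edgeless graph on $P$ is therefore $(D,m)$-extendable in $\Gamma$. Since $v(\Gamma)-|P|-10Dm\ge\eta n/2$, Lemma~\ref{lem:ext} supplies both operations.
\end{proof}

We call this structure a \emph{network} of \emph{capacity} $\eta n/2$, and the vertices of $P$ its \emph{ports}. Let $X_1,\dots,X_N$ be disjoint non-empty sets avoiding $A_0\cup P_0$. To \emph{attach} them in a round of length $\tau$, treat them in turn and look for an edge from $X_i$ to an unused port. If there is one, add that port to $X_i$. Whatever happened before, $X_i$ fails with probability at most
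\begin{equation}\label{eq:attach}
\exp\big(-\tau(|P|-N)\big).
\end{equation}
An attached set can be enlarged by growing a path from its port using (N.1). We call the current end of this path its \emph{tip}.

\section{Linear perturbations}\label{sec:linear}

In this section we prove Theorems~\ref{thm:32} and~\ref{thm:range}.

\subsection{Almost complete graphs}

\begin{lemma}\label{lem:dense}
Let $1/\theta$ be a positive integer. Let $Q$ be a graph with $N$ vertices and $\chi(Q)=k$, in which every vertex has at most $\theta^2N$ non-neighbours. Then
$$h(Q)\ge k-\min\{k/3,\ k^2/N\}-3\theta k-2.$$
\end{lemma}

\begin{proof}
List the classes of an optimal colouring in non-increasing order of size. For a number $j<k$ to be chosen, call the union of the first $j$ classes the \emph{pool}. Let $k'$ be the number of other classes that are not singletons.

We claim that $h(Q)\ge k-j$ if $k'=0$ or if the pool has at least $k'+3\theta N$ vertices. A class of size $x\ge2$ can be covered by a chain of at most $1+\theta x$ subsets of size at most $1+1/\theta$, in which consecutive subsets intersect. Doing so for the $k'$ classes produces at most $k'+\theta N$ subsets. Each subset is completely joined to all but at most $2\theta N$ vertices of the pool. We can therefore greedily assign to the subsets distinct common neighbours in the pool. This makes the $k-j$ remaining classes connected, and they pairwise touch, which proves the claim.

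The first $j$ classes contain at least $jN/k$ vertices, so $j=\lceil3\theta k+k^2/N\rceil$ satisfies the condition of the claim. So does $j=\lceil3\theta k\rceil+\lceil k/3\rceil$. Indeed, the first $\lceil3\theta k\rceil$ classes contain at least $3\theta N$ vertices, and if $k'>0$, then the next $\lceil k/3\rceil$ classes contain at least $2k/3\ge k'$ vertices. If one of these values of $j$ is at least $k$, then the corresponding bound is trivial.
\end{proof}

\subsection{Deleting a random set of vertices}

A constant proportion of the vertices of $\Gr(n,C/n)$ are isolated, so we will have to discard a random set of vertices. The next two lemmas show that either this barely changes the chromatic number, or the required minor can be found directly. Assembling a clique minor from many smaller ones goes back to~\cite{NPS,DP}. Doing so with several copies of a random subset also features in the proofs of the linear list colouring bound (see~\cite[Section~2]{PW}).

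Given $b$, $\theta$, and $k$, call a graph \emph{rich} if it has $b$ vertex-disjoint subgraphs, each of chromatic number at least $\theta k$.

\begin{lemma}\label{lem:delete}
Let $b$ and $\theta>0$ be fixed and let $k\ge\sqrt n$. Suppose that $Q$ is not rich, and let $B$ contain each vertex of $Q$ independently with probability $1/b$. Then a.a.s.\ $\chi(Q[B])\le2\theta k$.
\end{lemma}

\begin{proof}
As $Q$ is not rich, $\chi(Q)<b\lceil\theta k\rceil$. Assign the vertices of $Q$ independently and uniformly to $b$ parts, each of which is then distributed as $B$. Reassigning all the vertices in one class of a fixed optimal colouring changes the chromatic number of a part by at most one. By McDiarmid's inequality, the chromatic numbers of all parts are a.a.s.\ within $\theta k/2$ of their common mean. One of them is smaller than $\theta k$, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:rich}
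For every $\theta\in(0,1)$ there are constants $b\ge3$ and $d_1$ such that the following holds for $k\ge\sqrt n$. Let $F$ be a graph on $[n]$, let $A\subseteq[n]$ have size at least $\theta n$, and suppose that $F\sm A$ has a rich minor. Then, after rounds of total length $d_1/n$, the union of $F$ and the revealed graph a.a.s.\ has a $K_k$-minor.
\end{lemma}

\begin{proof}
Put
$$u=\left\lfloor\frac{\theta k}{3C_0}\right\rfloor,\qquad\ell=\left\lceil\frac{7C_0}\theta\right\rceil,\qquad b=\binom\ell2,\qquad s=\left\lceil\frac{\theta n}{100bu}\right\rceil,$$
and let $d_1$ be large. By~\eqref{eq:linear}, $F\sm A$ contains $b$ disjoint $K_{3u}$-models. Index them by the pairs $\{i,j\}\subseteq[\ell]$.

We first arrange that each model has $2u$ branch sets of size at least $s$. This is automatic if $s=1$. Otherwise $3bus\le6\theta n/100$. Split $A$ into two halves and, in a round of length $d_1/(3n)$, build on them a network of capacity $\theta n/4$. Attach the branch sets in a second round of the same length. By~\eqref{eq:attach}, each fails with conditional probability at most $0.1$, so a.a.s.\ at least $2u$ succeed in each model. Enlarge these to size at least $s$ using (N.1).

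Since $us/\ell^2\ge\theta n/(100b\ell^2)$, a third round of this length a.a.s.\ reveals an $m$-joined graph with $m\le us/\ell^2$. Any two disjoint families of at least $u/\ell^2$ large branch sets then contain a touching pair.

From the model $\{i,j\}$ give $u$ large branch sets to $i$ and another $u$ to $j$. Each $i\in[\ell]$ receives $\ell-1$ families; order them arbitrarily. A maximal matching of touching pairs between two consecutive families misses fewer than $u/\ell^2$ members of each. Following these matchings gives at least $u/2$ disjoint connected sets, each containing one branch set from every family of $i$.

Any two of the resulting sets, whether they belong to the same index or not, contain distinct branch sets of a common model. Hence they touch. There are at least $\ell u/2\ge k$ of them.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:32} and~\ref{thm:range}}

The following proposition is the core of the proof.

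\begin{proposition}\label{prop:main}
For every $\eps\in(0,1/2)$ there are $c,d_0>0$ such that the following holds. Let $p=d/n$ with $d_0\le d\le n^{1/4}$, and let $k$ be an integer with $\sqrt n\le k\le\chi(G)$. Then a.a.s.\ $h(H)\ge(2/3-\eps)k$. If $k\le cn\log d/\log n$, then a.a.s.\ $h(H)\ge(1-\eps)k$.
\end{proposition}

\begin{proof}
Choose $\theta\le\eps/20$ with $1/\theta$ an integer, and let $b,d_1$ be given by Lemma~\ref{lem:rich}. Put
$$\rho=\theta^2/2,\qquad K=(3/\rho)\log b,\qquad\gamma=\rho\theta/200,\qquad c=\gamma\theta/4,$$
and let $d_0$ be large in terms of all these constants.

By deleting edges we may assume that $\chi(G)=k$. The $\lceil3\theta k\rceil$ largest classes of an optimal colouring contain at least $3\theta n$ vertices. Split their union into sets $A,A_0,P_0$ of size at least $\theta n$ each. In a round of length $d/(4n)$, build a network of capacity $\theta n/2$ on $A_0\cup P_0$.

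We maintain a graph $Q$ whose vertices, called \emph{clusters}, are disjoint subsets of $[n]\sm A$. Each cluster is connected, and clusters adjacent in $Q$ touch, in the union of $G$ and the revealed edges. Thus $Q$ is a minor of $H\sm A$. Initially $Q=G\sm(A\cup A_0\cup P_0)$ and the clusters are singletons, so $\chi(Q)\ge(1-4\theta)k$.

If a revealed edge joins two clusters that are \emph{non-adjacent in $Q$}, then we may \emph{merge} them. This means replacing them by their union, which inherits the neighbours of both and, if they have tips, one of the two tips. Merging identifies two non-adjacent vertices of $Q$, so it does not decrease $\chi(Q)$.

If $Q$ is ever rich, then we stop, and Lemma~\ref{lem:rich} a.a.s.\ provides a $K_k$-minor. We may thus assume that this never happens. Write $N=v(Q)$, and repeat the following stage.

\begin{description}
\item[Step 1.] If $N\le\gamma n$ and the clusters have not yet been attached, attach them to the network in a round of length $d/(4n)$. Delete the clusters that fail, and update $N$.

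\item[Step 2.] If $N>\gamma n$, put $s=1$. Otherwise put $s=\lceil(\gamma n/N)^{2/3}\rceil$, and use (N.1) to enlarge every cluster to size at least $s$.

\item[Step 3.] Let $T$ be the set of clusters with at least $\rho N$ non-neighbours in $Q$. Choose $T'\subseteq T$ of size $\min\{|T|,\lceil\rho N/4\rceil\}$, and run a round of length $\tau=K/(Ns^2)$. For each $X\in T'$ in turn, look for a revealed edge from $X$ to a non-neighbour outside $T'$ that has not yet been chosen in this step. If there is one, choose this non-neighbour as the partner of $X$; otherwise $X$ \emph{fails}. Then merge all clusters with their partners.

\item[Step 4.] If $T'=T$, delete the clusters that failed and stop. Otherwise begin a new stage.
\end{description}

\emph{The chromatic number.} In Step 1, a cluster fails with conditional probability at most $e^{-d\theta/8}\le1/b$, by~\eqref{eq:attach}. In Step 3, each $X\in T'$ has at least $\rho N-2|T'|\ge\rho N/3$ available non-neighbours. The pairs between $X$ and these clusters have not yet been inspected in the current round. So $X$ fails with conditional probability at most $e^{-\tau s^2\rho N/3}=1/b$.

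In both cases, the set of failures can be coupled so as to lie inside a random set $B$ as in Lemma~\ref{lem:delete}. Clusters are deleted on at most two occasions, and on each of them $\chi(Q)$ a.a.s.\ drops by at most $2\theta k$. Hence, throughout the process,
\begin{equation}\label{eq:chiQ}
N\ge\chi(Q)\ge(1-8\theta)k\ge\sqrt n/2.
\end{equation}

\emph{The resources.} In every stage but the last, $|T'|\ge\rho N/4$. By Chernoff's inequality, at least $\rho N/8$ merges then occur with probability $1-e^{-\Omega(N)}$. So a.a.s.\ each such stage multiplies $N$ by at most $1-\rho/8$.

In particular, there are only a bounded number of stages with $N>\gamma n$, and each has $\tau\le K/(\gamma n)$. In a stage with $N\le\gamma n$ we have
$$\tau\le\frac K{\gamma n}\left(\frac N{\gamma n}\right)^{1/3}\qquad\text{and}\qquad Ns\le2\gamma n\left(\frac N{\gamma n}\right)^{1/3}.$$
Both bounds decrease geometrically from stage to stage. The rounds of Step 3 therefore have total length $O_\eps(1/n)$, which is at most $d/(4n)$. Step 2 adds at most $48\gamma n/\rho\le\theta n/4$ vertices to the network in total. Since also $d_1\le d/4$, all rounds together have length at most $d/n$.

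\emph{The final graph.} Let $N$ be the order of $Q$ in the last execution of Step 3. Let $Q^*$ be the final graph, with $N^*=v(Q^*)$ and $k^*=\chi(Q^*)$. Every vertex of $Q^*$ contains a cluster from outside $T$, and thus has fewer than $\rho N$ non-neighbours. As $N^*\ge N-|T|\ge N/2$, this is at most $\theta^2N^*$. Lemma~\ref{lem:dense} and~\eqref{eq:chiQ} yield
$$h(H)\ge(2/3-3\theta)k^*-2\ge(2/3-\eps)k.$$

Suppose now that $k\le cn\log d/\log n$. If $k^*\ge2k$, then the last display gives $h(H)\ge k$. If $k^*<2k$ and $N^*\ge2k/\theta$, then Lemma~\ref{lem:dense} gives $h(H)\ge(1-4\theta)k^*-2\ge(1-\eps)k$.

It remains to consider the case $N^*<2k/\theta$. Then $N\le4cn/\theta=\gamma n$, so every cluster has a tip. Take an optimal colouring of $Q^*$, order the clusters in each class, and join the tips of consecutive clusters using (N.2). This needs at most
$$\frac{2k}\theta\cdot\frac{11\log n}{\log(d/4)}\le\frac{24cn}\theta\le\frac{\theta n}4$$
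new vertices, which the network can still supply. The colour classes become the branch sets of a $K_{k^*}$-model, and $k^*\ge(1-\eps)k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:32} and~\ref{thm:range}]
Put $d=(np)^{1/4}\le n^{1/4}$, which is large if $C$ is. Write $R=R_1\cup R_2$, where $R_1$ and $R_2$ are independent binomial random graphs and $R_2\sim\Gr(n,d/n)$. Condition on $G_1=G\cup R_1$. By Lemma~\ref{lem:chi}, a.a.s.
$$\chi(H)\le\chi(G_1)+2\sqrt{dn}.$$
Fountoulakis, K\"uhn, and Osthus~\cite{FKO} proved that a.a.s.\ $h(\Gr(n,q))=\Theta\big(\sqrt{n^2q/\log(nq)}\big)$ whenever $nq$ exceeds a large constant and $q\le1/2$. Taking $q=d^3/n\le p$, we see that a.a.s.\ $h(H)\ge d\sqrt n$. In particular, $2\sqrt{dn}\le\eps h(H)$.

If $\chi(G_1)<\sqrt n$, it follows that $\chi(H)\le h(H)$. Otherwise apply Proposition~\ref{prop:main} to $G_1$ and $R_2$. Take $k=\chi(G_1)$ for Theorem~\ref{thm:32}, and $k=\min\{\chi(G_1),\lfloor cn\log d/\log n\rfloor\}$ for Theorem~\ref{thm:range}. Both theorems follow after rescaling $\eps$ and $c$.
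\end{proof}

\section{The exact inequality above the connectivity threshold}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. Surplus random edges may be regarded as part of $G$, so we assume that $\eps\le1$ and $p=(1+\eps)\log n/n$. Put
$$M=n/\log^{5/4}n,\qquad t=\lceil n/\log^4n\rceil,\qquad\Delta=\lceil40\log n\rceil.$$

\begin{lemma}\label{lem:link}
Let $W$ be a fixed set of at most $M$ vertices. Then a.a.s.\ $H[W]\cup F$ is a minor of $H$ for every graph $F$ on $W$ of maximum degree at most $3$.
\end{lemma}

\begin{proof}
Regard $R$ as containing a round of length $p$. Split $[n]\sm W$ into a set $A_0$ of size $\eps n/10$ and the remainder $P_0$. Use the pairs inside $[n]\sm W$ to build a network, and the pairs between $W$ and the ports to attach the vertices of $W$. By~\eqref{eq:attach}, a vertex fails with probability at most $e^{-(1-\eps/5)pn}=o(1/n)$, so a.a.s.\ none does.

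For each edge of $F$, join the ports of its ends using (N.2). This takes $O(M\log n)=o(n)$ vertices. Contracting gives the required minor.
\end{proof}

The next lemma deals with graphs that have a large subgraph of high minimum degree. As in~\cite[Section~2]{AHK}, we first find sets with large neighbourhoods, and then meet these neighbourhoods with random sets.

\begin{lemma}\label{lem:core}
Let $G_0$ be a graph with $N$ vertices, where $M\le N\le n$, and minimum degree at least $\delta\ge0$. Suppose that $r:=\delta+\Delta+1\le t$. Then $G_0$ contains $r$ disjoint sets, each of size at least $2\Delta$ and of total size at most $M$, which pairwise touch, except possibly for pairs among some $2\Delta$ of them.
\end{lemma}

\begin{proof}
Put $\Lambda=\sqrt{rN\log n}$. Then $r=o(\Lambda)$ and $\Lambda=o(M)$, and $N\log n/\Lambda\ge(1-o(1))\log^{15/8}n$.

Let $S=\{v_1,\dots,v_s\}$ consist of all vertices of degree at least $\Lambda$, or of $r$ of them if there are more than $r$. Put $\delta'=\delta-s$, so that $r-s=\delta'+\Delta+1$. By Chernoff's inequality, a random bipartition $V_X\cup V_Z$ of $V(G_0)\sm S$ a.a.s.\ has the following properties:
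\begin{itemize}
\item $|V_Z|\ge N/3$;
\item every vertex of $S$ has at least $\Lambda/3$ neighbours in $V_Z$;
\item if $\delta'\ge\Delta$, then every vertex of $V_Z$ has at least $\delta'/4$ neighbours in $V_X$.
\end{itemize}
Fix such a bipartition, and put $X_i=\{v_i\}$ for $i\le s$. If $\delta'<\Delta$, put $X_i=\emptyset$ for $s<i\le r$; there are at most $2\Delta$ such indices.

Suppose that $\delta'\ge\Delta$. We construct disjoint sets $X_{s+1},\dots,X_r\subseteq V_X$ of total size $O(\Lambda)$, each with at least $\Lambda$ neighbours in $V_Z$. As $s<r$, all vertices of $V_X$ have degree less than $\Lambda$. For each $y\in V_Z$, fix a set $O(y)\subseteq V_X$ of exactly $a:=\lceil\delta'/4\rceil$ neighbours of $y$. Put $q=100\Lambda/(a|V_Z|)$, so that $qa=o(1)$.

Take $2(r-s)\le24a$ labels. Independently give each vertex of $V_X$ at most one label, using each label with probability $q$. For a given label, let $\xi$ count the vertices $y\in V_Z$ for which this label appears in $O(y)$. Then $\mathbb E\xi\ge50\Lambda$ and
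$$\operatorname{Var}\xi\le\sum_{y,y'}q\,|O(y)\cap O(y')|\le q\Lambda a|V_Z|=100\Lambda^2.$$
Chebyshev's inequality gives $\mathbb P[\xi<\Lambda]<1/20$. The expected number of labelled vertices is $O(\Lambda)$. By Markov's inequality, with positive probability at least half of the labels have $\xi\ge\Lambda$ and only $O(\Lambda)$ vertices are labelled. The classes of $r-s$ such labels are the required sets.

In either case, now choose disjoint sets $Z_1,\dots,Z_r\subseteq V_Z$ by independently placing each vertex in $Z_j$ with probability $9\log n/\Lambda$, for each $j$. This is possible since $9r\log n/\Lambda=9\Lambda/N=o(1)$. A given non-empty $X_i$ fails to touch a given $Z_j$ with probability at most $n^{-3}$. Moreover, a.a.s.\ every $Z_j$ has at least $2\Delta$ vertices, and their total size is $O(\Lambda)$. Thus a.a.s.\ the sets $X_i\cup Z_i$ have the required properties.
\end{proof}

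\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\delta\ge0$ be the largest integer such that $G$ has a subgraph with at least $M$ vertices and minimum degree at least $\delta$. Apply Lemma~\ref{lem:core} to this subgraph, with $\min\{\delta,t-\Delta-1\}$ in place of $\delta$. Let $F$ consist of a spanning path on each of the resulting sets, together with a matching that has an edge between each pair of them that do not touch. Lemma~\ref{lem:link} shows that a.a.s.
$$h(H)\ge\min\{\delta+\Delta+1,\ t\}.$$
This suffices unless $\chi(H)\ge\delta+\Delta+2$, so suppose that this inequality holds.

Let $W$ be the vertex set of the $(\delta+1)$-core of $G$. It depends only on $G$, and $|W|<M$. A $\chi(H)$-critical subgraph of $H$ has minimum degree at least $\delta+\Delta+1$. Since a.a.s.\ $R$ has maximum degree at most $\Delta$, the vertices of this subgraph induce a graph of minimum degree at least $\delta+1$ in $G$, and so they lie in $W$. Hence $\chi(H[W])=\chi(H)$. Let $F$ consist of a spanning path on each class of an optimal colouring of $H[W]$. By Lemma~\ref{lem:link}, a.a.s.\ $h(H)\ge\chi(H)$.
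\end{proof}

\section{Denser perturbations of arbitrary graphs}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. When the complement is polynomially sparse, the loss of one third in Lemma~\ref{lem:dense} can be avoided. We combine a random pairing (cf.~\cite{NSey}) with Gallai's theorem~\cite{Gal} that a $k$-critical graph with a connected complement has at least $2k-1$ vertices.

\begin{lemma}\label{lem:verydense}
Let $D\ge1$. Let $Q$ be a graph with at most $n$ vertices in which every vertex set $U$ spans at most $D|U|$ non-edges. Then $h(Q)\ge\chi(Q)-O(Dn^{1/4})$.
\end{lemma}

\begin{proof}
We first show that any set $T$ of $x$ vertices contains $x/2-O(Dx^{1/4})$ disjoint, pairwise touching edges. Remove the at most $2Dx^{1/4}$ vertices that have more than $x^{3/4}$ non-neighbours in $T$, and possibly one more, so that an even number $y$ of vertices remain. We may assume that $y\ge\max\{x/2,6\}$, since otherwise there is nothing to prove.

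For remaining vertices $u\ne v$, let $c_{uv}$ count their remaining common non-neighbours. Then $\sum_{\{u,v\}}c_{uv}\le Dx^{7/4}$. Pair the $y$ vertices uniformly at random. Call a pair \emph{bad} if it is a non-edge or fails to touch some other pair. Given that $uv$ is a pair, the latter event has probability at most $\min\{1,c_{uv}^2/y\}\le c_{uv}/\sqrt y$. The expected number of bad pairs is therefore at most
$$\frac{Dx+Dx^{7/4}/\sqrt y}{y-1}=O(Dx^{1/4}).$$
For some pairing, the pairs that are not bad are as required.

We may assume that $Q$ is vertex-critical. It is then the join of critical graphs $Q_1,\dots,Q_j$ with connected complements. By Gallai's theorem, we can choose in each $Q_i$ a vertex $x_i$ and a set $T_i\not\ni x_i$ of size $2\chi(Q_i)-2$. Take a maximal matching whose edges join different sets $T_i$. Each of its edges dominates $Q$. The unmatched vertices of $\bigcup_iT_i$ form a subset $T$ of a single $T_i$, say $T_1$.

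The vertices $x_2,\dots,x_j$, the edges of the matching, and the edges found in $T$ by the first part of the proof form a clique model. Its order is
$$j-1+\sum_{i=1}^j(\chi(Q_i)-1)-O(Dn^{1/4})=\chi(Q)-O(Dn^{1/4}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $q=\min\{p,n^{-1/2}\}$ and $D=\lceil2\log n/q\rceil=o(n^{3/4})$. Write $H=G_1\cup R_2$, where $R_2\sim\Gr(n,q)$ is independent of $G_1$, and condition on $G_1$. By Lemma~\ref{lem:chi}, a.a.s.\ $\chi(H)\le\chi(G_1)+o(n)$.

We partition $[n]$ into sets $X_1,X_2,\dots$, built one at a time, each of which is independent in $G_1$ and spans a path in $R_2$. Start $X_i$ with any unused vertex. As long as at least $D$ unused vertices have no $G_1$-neighbour in $X_i$, expose the pairs between these vertices and the last vertex added to $X_i$. Add to $X_i$ one of them that is joined to that vertex in $R_2$. No pair is exposed twice, so each of the at most $n$ attempts fails with probability at most $(1-q)^D\le n^{-2}$. Hence a.a.s.\ all attempts succeed.

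Let $Q$ be the graph on the sets $X_i$ in which two sets are adjacent if they touch in $G_1$. Then $Q$ is a minor of $H$, and $\chi(Q)\ge\chi(G_1)$. Each $X_i$ is non-adjacent to fewer than $D$ later sets. Lemma~\ref{lem:verydense} thus gives
$$h(H)\ge\chi(G_1)-O(Dn^{1/4})\ge\chi(H)-o(n).$$
Fix $\eps>0$, and let $c$ be as in Theorem~\ref{thm:range}. If $\chi(H)\le cn/4$, then that theorem gives $h(H)\ge(1-\eps)\chi(H)$. Otherwise the last display does.
\end{proof}

\section{Counterexamples that survive the perturbation}\label{sec:tight}

In this section we prove Proposition~\ref{prop:tight}.

\begin{proof}[Proof of Proposition~\ref{prop:tight}$(a)$]
Let $\eta>0$ be small in terms of $C$ and $\eps$. Ryan's construction (see~\cite[Section~1.1]{PW}) gives arbitrarily large graphs $G$ with $\alpha(G)=2$ and $\chi(G)\ge(3/2-\eta)h(G)$. Every $n$-vertex graph with independence number $2$ satisfies $3h(G)\ge4\chi(G)-n$ by~\cite[Lemma~2.3]{BKT}, and $3h(G)\ge n+\omega(G)$ by~\cite{KPT}. It follows that $h(G)\le n/(3-4\eta)$ and $\omega(G)\le2\eta n$.

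The non-neighbours of any vertex form a clique, so $G$ has at most $\eta n^2$ non-edges. Hence a.a.s.\ $R$ contributes at most $2\eta Cn$ new edges, and each raises the Hadwiger number by at most one. Thus $h(H)\le n/(3-4\eta)+2\eta Cn$, whereas $\chi(H)\ge\chi(G)\ge n/2$.
\end{proof}

Let $\mathrm{cm}(G)$ denote the largest number of disjoint, pairwise touching edges of $G$. Apart from the bound on the number of non-edges, the next lemma is the main theorem of~\cite{OAI}. That bound is not stated there, and we read it off from the construction. The lemma is used only for part $(b)$.

\begin{lemma}\label{lem:oai}
There is a constant $\kappa>0$ such that, for arbitrarily large $m$, some $m$-vertex graph $G_*$ has $\alpha(G_*)\le2$, $\mathrm{cm}(G_*)<m/100$, and at most $m^{2-\kappa}$ non-edges.
\end{lemma}

\begin{proof}
In~\cite[Sections~2 and~3]{OAI}, the vertices are $m=2^{\Theta(N)}$ independent random \emph{frames}, and the first two properties are shown to hold with probability $1-o(1)$. A frame includes injective linear maps $P_e\colon\mathcal B\to\mathbb F_2^N$, for boundedly many indices $e$. The ratio $N/\dim\mathcal B$ is governed by a parameter $M_0$ that is chosen last and large, so we may assume that $\dim\mathcal B\le N/4$.

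By the equations defining a non-edge, two non-adjacent frames share a non-zero tensor. This forces the images of their maps $P_e$ to intersect non-trivially for some $e$. The distribution of a frame is invariant under changes of basis in $\mathbb F_2^N$, so these images are independent, uniformly distributed subspaces. Two vertices are therefore non-adjacent with probability $O(2^{-N/2})$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}$(b)$]
Take $G_*$ from Lemma~\ref{lem:oai}. Put $n=m^{10}$, $d=np$, and $\ell=\lfloor\kappa\log m/(2\log d)\rfloor$. If $c'$ is small, then $\ell\ge100$. Replace each vertex of $G_*$ by a clique of size $\lfloor100n/(\ell m)\rfloor$, and each edge by a complete bipartite graph. Call the result $G_0$, and let $M=(100-o(1))n/\ell$ be its order. Add isolated vertices to obtain an $n$-vertex graph $G$. Then
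$$M/2\le\chi(G)\le M=O(n\log d/\log n).$$

A.a.s.\ $e(R)\le dn$. The expected number of paths in $R$ of length at most $\ell$ that join two non-adjacent vertices of $G_0$ is at most $M^2m^{-\kappa}\cdot2d^\ell/n=o(M)$. So a.a.s.\ there are $o(M)$ such paths. Consider a clique model in $H$, and classify its branch sets $Y$ according to $Y_0=Y\cap V(G_0)$.

At most $M/3$ branch sets have $|Y_0|\ge3$. Those with $Y_0=\emptyset$ form a clique model in $R$, so there are $O(\sqrt{dn})=o(M)$ of them. If $Y_0$ is a non-edge of $G_0$, then $Y$ contains a path of $R$ joining its two vertices. There are at most $n/\ell+o(M)=(0.01+o(1))M$ such branch sets.

For each remaining branch set, $Y_0$ projects onto a vertex or an edge of $G_*$, which we call its \emph{type}. Discard the types that occur at most $\sqrt{dn}$ times. This discards at most $m^2\sqrt{dn}=o(M)$ branch sets. Any two surviving types intersect or touch in $G_*$, as otherwise more than $dn$ edges of $R$ would be needed to join their branch sets.

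A maximal family of disjoint surviving types therefore consists of pairwise touching edges and the vertices of a clique. It covers at most $2\,\mathrm{cm}(G_*)+\omega(G_*)\le4\,\mathrm{cm}(G_*)+1$ vertices of $G_*$, and it meets every surviving type. So at most $(0.04+o(1))M$ branch sets have a surviving type. Altogether,
$$h(H)\le(1/3+0.05+o(1))M\le0.4M\le0.8\,\chi(H).\qedhere$$
\end{proof}

\end{document}
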